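\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Hypotheses}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\divv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title[Incompressible flows without heat conduction]
{Global existence for incompressible flows with viscous heating and no heat conduction}
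\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incompressible Navier--Stokes equations with
temperature-dependent viscosity, viscous heating and zero heat conductivity have
global-in-time solutions for all data of finite energy, in bounded Lipschitz
domains in two and three dimensions. The viscosity is bounded away from zero,
need not be monotone, and may grow like the square root of the temperature.
The temperature equation holds in the renormalised sense as an equality, with no
defect measure, and the solutions have the weak-strong uniqueness property.
The main difficulty is that the temperature has no regularity, while its source
is quadratic in the velocity gradient and is not controlled by an energy
equality in three dimensions. We use an energy balance in small balls moving
with the fluid to show that almost no particle is heated by anomalous
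dissipation. This yields strong convergence of the approximate strain rates
along particle paths.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the existence of global-in-time solutions, for large data,
to the equations of an incompressible viscous fluid that does not conduct heat:
\begin{subequations}\label{eq:system}
\begin{align}
\partial_tu+\divv(u\otimes u)+\nabla\pi&=\divv\big(\nu(\theta)Du\big)+f,
\qquad \divv u=0,\label{eq:momentum}\\
\partial_t\theta+u\cdot\nabla\theta&=\nu(\theta)|Du|^2.\label{eq:heat}
\end{align}
\end{subequations}
Here $u$ is the velocity, $Du=\frac12(\nabla u+\nabla u^T)$ the strain rate,
$\pi$ the pressure, $\theta$ the temperature and $f$ a given force. The system
is posed in a bounded domain $\Om\subset\R^d$, $d\in\{2,3\}$, with $u=0$ on
$\partial\Om$ and initial data $(u^0,\theta^0)$.

System~\eqref{eq:system} is the basic model for the feedback between frictional
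heating and viscosity. Its analysis goes back to Dafermos and Hsiao~\cite{DH},
who treated plane shear flows. Later work has dealt with stability and shear
localisation for flows depending on one space variable; see
e.g.~\cite{Tzavaras,BC,BPV,KOT}. To our knowledge, global existence for general
large data and non-constant $\nu$ has remained open in both two and three
dimensions.

The existing multidimensional theories avoid one of the two difficulties
in~\eqref{eq:heat}. If the heating term is dropped, the viscosity is simply
transported, and its compactness follows from the DiPerna--Lions
theory~\cite{DL}; see~\cite[Chapter~2]{Lions}. If heat conduction is added, the
temperature is compact by parabolic smoothing, and global weak solutions are
known to exist~\cite{FM,Naumann,BFM}. In three dimensions these works obtain the
temperature equation as an inequality or with a defect measure, or they replace
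it by the balance of total energy. The entropy equality is proved
in~\cite{ABK,BKW} for planar flows and for sufficiently shear-thickening fluids,
where the velocity is an admissible test function.

Without conduction, compactness of $\theta$ requires strong convergence of $Du$,
and strong convergence of $Du$ requires compactness of $\nu(\theta)$. A circle of
this type was broken by Lions and Masmoudi~\cite{LM} and by
Masmoudi~\cite{Masmoudi11,Masmoudi13} for viscoelastic fluids, where the
transported quantity is driven linearly by $\nabla u$. The source
in~\eqref{eq:heat} is quadratic and is bounded only in $L^1$. It may therefore
concentrate, and even its convergence almost everywhere would not identify the
limit of the temperature. For instance, the sources
$n\mathbf 1_{(1,1+1/n)}(t)$ tend to zero pointwise, yet they heat every particle
by one unit. In three dimensions no energy equality is available to exclude such
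concentrations.

We prove that, whatever concentrations occur, they affect only a vanishing
fraction of the fluid particles. As a consequence, we obtain global solutions
of~\eqref{eq:system} in the natural energy class for which~\eqref{eq:heat} holds
exactly along almost every particle path.

\subsection{Modelling}

The density and the heat capacity are normalised to one. Smooth solutions
of~\eqref{eq:system} with $f=0$ conserve the total energy
\[
\mathcal E(u,\theta):=\int_\Om\big(\tfrac12|u|^2+\theta\big)\dd x ,
\]
and the entropy $\log\theta$ satisfies
\begin{equation}\label{eq:entropy}
\partial_t\log\theta+\divv(u\log\theta)=\frac{\nu(\theta)|Du|^2}{\theta}.
\end{equation}
A temperature-dependent heat capacity leads to the same system, with $\theta$
standing for the internal energy.

The temperature of a particle never decreases. If $\theta^0\ge\theta_*>0$, only
the values of $\nu$ on $[\theta_*,\infty)$ are therefore relevant. For such data
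our hypotheses admit the Arrhenius law $\nu(\theta)=c\exp(E/\theta)$ with
arbitrary $E>0$, the hard-sphere law $\nu(\theta)=c\sqrt\theta$, and Sutherland's
law $\nu(\theta)=c\,\theta^{3/2}/(\theta+\theta_S)$. They do not admit
viscosities that tend to zero as $\theta\to\infty$.

\subsection{Main results}

Let $H$ and $V$ be the closures in $L^2(\Om)^d$ and $H^1_0(\Om)^d$ of the space
$\mathcal V$ of smooth divergence-free fields with compact support in $\Om$. We
write $\Om_T:=(0,T)\times\Om$.

\begin{assumption}\label{hyp}
Let $d\in\{2,3\}$ and let $\Om\subset\R^d$ be a bounded Lipschitz domain.
\begin{enumerate}[label=\normalfont{(H\arabic*)}]
\item\label{it:nu} The function $\nu:[0,\infty)\to(0,\infty)$ is locally
Lipschitz continuous, and
\[
0<\nu_*\le\nu(s)\le\nu^*(1+s)^\alpha\qquad\text{for all }s\ge0,
\]
where $\alpha=\frac12$ if $d=3$, and $\alpha\in[\frac12,1)$ if $d=2$.
\item $u^0\in H$, \ $0\le\theta^0\in L^1(\Om)$, \ and
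$f\in L^2_\loc([0,\infty);L^2(\Om)^d)$.
\end{enumerate}
\end{assumption}

The energy bounds do not make the flux $u\theta$ integrable. We therefore
formulate~\eqref{eq:heat} in the renormalised sense of~\cite{DL}.

\begin{definition}[Renormalised solution]\label{def:sol}
A pair $(u,\theta)$ with $\theta\ge0$ is a global renormalised solution
of~\eqref{eq:system} if, for every $T>0$,
\[
u\in C_{\mathrm w}([0,T];H)\cap L^2(0,T;V),\quad
\theta\in C([0,T];L^1(\Om)),\quad
\sigma:=\nu(\theta)|Du|^2\in L^1(\Om_T),
\]
and the following conditions hold.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For all divergence-free $\phi\in C_c^\infty([0,\infty)\times\Om)^d$,
\begin{equation}\label{eq:weak.u}
\int_0^\infty\!\!\int_\Om\Big(-u\cdot\partial_t\phi
+\big(\nu(\theta)Du-u\otimes u\big):\nabla\phi-f\cdot\phi\Big)\dd x\dd t
=\int_\Om u^0\cdot\phi(0)\dd x .
\end{equation}
\item For all $\xi\in C^1([0,\infty))$ with compactly supported derivative and
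all $\psi\in C_c^\infty([0,\infty)\times\overline\Om)$,
\begin{equation}\label{eq:renorm}
-\int_0^\infty\!\!\int_\Om\xi(\theta)(\partial_t\psi+u\cdot\nabla\psi)\dd x\dd t
=\int_\Om\xi(\theta^0)\psi(0)\dd x
+\int_0^\infty\!\!\int_\Om\xi'(\theta)\sigma\psi\dd x\dd t .
\end{equation}
\item For all $t\ge0$,
\begin{equation}\label{eq:energy}
\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int_\Om\sigma\dd x\dd s
\le\tfrac12\|u^0\|_{L^2}^2+\int_0^t\!\!\int_\Om f\cdot u\dd x\dd s .
\end{equation}
\end{enumerate}
\end{definition}

Every velocity in this class has a measure-preserving flow $X(t,a)$, where
$a\in\Om$ labels the particles; see Lemma~\ref{l:flow}.

\begin{theorem}[Global existence]\label{thm:main}
Under Hypotheses~\ref{hyp}, system~\eqref{eq:system} has a global renormalised
solution. For every $t\ge0$ it satisfies
\begin{equation}\label{eq:lagr}
\theta(t,X(t,a))=\theta^0(a)+\int_0^t\sigma(s,X(s,a))\dd s
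\qquad\text{for a.e.\ }a\in\Om .
\end{equation}
In particular,
$\mathcal E(u(t),\theta(t))\le\mathcal E(u^0,\theta^0)+\int_0^t\int_\Om f\cdot u$.
If $\theta^0\ge\theta_*>0$, then $\theta\ge\theta_*$, and the entropy
balance~\eqref{eq:entropy} holds with equality in the sense of distributions.
\end{theorem}

The second result shows that Definition~\ref{def:sol} determines the evolution
as long as a regular solution exists.

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Assume Hypotheses~\ref{hyp}. Let $(\tilde u,\tilde\theta)$ be Lipschitz
continuous on $[0,T]\times\overline\Om$, with $\tilde u(t)\in V$ and
$\tilde\theta\ge0$. Suppose that it attains the data $(u^0,\theta^0)$ and solves
\eqref{eq:momentum} weakly and~\eqref{eq:heat} almost everywhere in $\Om_T$.
Then every renormalised solution with the same data coincides with
$(\tilde u,\tilde\theta)$ on $\Om_T$.
\end{theorem}

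\begin{remark}[Conservation of energy]
If $d=2$ and $\nu$ is bounded, then $\partial_tu\in L^2(0,T;V^*)$. Hence
\eqref{eq:energy} is an equality, and so is the balance of total energy. We make
no such claim in general. For $d=3$ and constant $\nu$, it would amount to the
energy equality for Leray's solutions~\cite{Leray}.
\end{remark}

\paragraph{\bf Strategy of the proof}
Consider approximate solutions $(u_n,\theta_n)$ with viscous stresses $S_n$, and
let $u$ and $S$ be the weak limits of $u_n$ and $S_n$. The central step is
Proposition~\ref{p:heating}. It states that every weak limit $b$ of the truncated
temperatures satisfies
\begin{equation}\label{eq:key.intro}
b(t,X(t,a))\le\theta^0(a)+\int_0^t(S:Du)(s,X(s,a))\dd s .
\end{equation}
The temperature of a particle records the dissipation along its path. Thus
\eqref{eq:key.intro} plays the role of the inequality
$\limsup\int S_n:Du_n\le\int S:Du$, which one would usually derive from an energy
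equality, but it holds particle by particle. Monotonicity and a weighted Gronwall
argument then give strong convergence.

To prove~\eqref{eq:key.intro}, we follow a ball of radius $r$ centred at a
particle. We add its heat content to its kinetic energy relative to its mean
velocity. The dissipation drops out of the resulting inequality, so we can send
$n\to\infty$ without knowing whether it concentrates. When $r\to0$, the inertial
terms vanish along almost every path, and the work of the stress tends to $S:Du$.
For unbounded $\nu$ we also need local averages of a power of the temperature to
stay bounded along paths. This is the origin of the exponent $\frac12$
in~\ref{it:nu}.

Several ingredients are taken from earlier work. Local balances for the
mollified kinetic energy appear in~\cite{Germano,DR}, and frames moving with the
flow are used in~\cite{Vasseur}. For constant viscosity, Robinson and
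Sadowski~\cite{RS} deduced from partial regularity that almost every path avoids
the singular set; our argument uses no regularity theory. We treat the pressure
by Wolf's local decomposition~\cite{Wolf07,Wolf17}. The technique of estimating
a mollified flux only where a local average of its unbounded coefficient is
controlled is found in~\cite{CJ}. It is used in~\cite{FHKM} to obtain an energy
identity, and from it strong convergence of gradients. Propagating compactness
from the initial time by a Gronwall inequality for a defect is the method
of~\cite{LM,Masmoudi11,Masmoudi13}.

\smallskip
\paragraph{\bf Outline and notations}
Section~\ref{sec:tools} collects facts about flows and local averages, and
Section~\ref{sec:approx} introduces the approximate solutions.
Inequality~\eqref{eq:key.intro} is proved in Section~\ref{sec:heating}.
Theorems~\ref{thm:main} and~\ref{thm:ws} are proved in
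Sections~\ref{sec:construction} and~\ref{sec:ws}. The appendix states the
results that we quote.

\begin{itemize}
\item We fix the exponents
\[
\gamma:=\frac{1+\alpha}2,\qquad q:=\frac1\gamma,\qquad
\kappa:=\frac{\alpha}{1+\alpha},\qquad p:=\frac{2(1+\alpha)}{1-\alpha}.
\]
For $d=3$ they are $\frac34,\frac43,\frac13$ and $6$. In both dimensions
$H^1\hookrightarrow L^p$ and, with primes denoting conjugate exponents,
\begin{equation}\label{eq:exponents}
\kappa+\tfrac12+\tfrac1p=1,\qquad 2(1-\kappa)=q,\qquad 2\kappa\gamma=\alpha,
\qquad 4\le q'<p,\qquad p\ge6 .
\end{equation}
\item Functions on $\Om$ are extended by zero. Convolutions act in $x$ only.
\item We fix $\varphi=\zeta^2$ with $\zeta\in C_c^\infty(B_1)$ and
$\int\varphi=1$. We put $\varphi_r:=r^{-d}\varphi(\cdot/r)$ and
$(g)_r:=\varphi_r*g$. When $r$ is understood, $\varphi^x(y):=\varphi_r(x-y)$, and
$\nabla\varphi^x$ is its gradient in $y$.
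\item $[g]_{s,r}(x):=\big(\fint_{B_r(x)}|g|^s\dd y\big)^{1/s}$.
\item $(u\otimes w)_{ij}=u_iw_j$ and $(\nabla u)_{ij}=\partial_ju_i$.
\item $A\lesssim B$ means $A\le CB$ with $C$ independent of $n$ and $r$.
\item A family $(g_r)$ is \emph{bounded in measure} if
$\sup_r|\{|g_r|>L\}|\to0$ as $L\to\infty$.
\end{itemize}

\section{Lagrangian tools}\label{sec:tools}

\subsection{Particle paths}

In this subsection $u\in L^2_\loc([0,\infty);V)$ is given.

\begin{lemma}\label{l:flow}
Let $X$ be the flow of $u$ from Lemma~\ref{l:DL}. For a.e.\ $a\in\Om$, the path
$X(\cdot,a)$ belongs to $H^1_\loc([0,\infty))$ and stays in $\Om$. For every
$s\in[1,\infty]$, the map
\[
g\mapsto g^\sharp,\qquad g^\sharp(t,a):=g(t,X(t,a)),
\]
is an isometric bijection of $L^s(\Om_T)$.
\end{lemma}

\begin{proof}
By Hardy's inequality, $|u|/\dist(\cdot,\partial\Om)\in L^2(\Om_T)$. Since $X$
preserves measure, this function and $u$ are square integrable along almost every
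path. On such a path, $\log\dist(X(t,a),\partial\Om)$ has an integrable
derivative up to the first exit time, so the path cannot reach $\partial\Om$ in
finite time. The last assertion follows because $X(t,\cdot)$ is measure
preserving and invertible up to null sets.
\end{proof}

\begin{lemma}[Stability]\label{l:stab}
Let $w_n\in L^\infty(0,T;C^2(\R^d))$ be divergence-free fields, each supported in
a compact subset of $\Om$, and let $X_n$ be their flows. Suppose that $w_n\to u$
in $L^1(\Om_T)$, and write $(g\circ X_n)(t,a):=g(t,X_n(t,a))$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item If $g_n\to g$ in $L^s(\Om_T)$, $1\le s<\infty$, then
$g_n\circ X_n\to g^\sharp$ in $L^s(\Om_T)$.
\item If $g_n\rightharpoonup g$ in $L^s(\Om_T)$, $1<s<\infty$, then
$g_n\circ X_n\rightharpoonup g^\sharp$ in $L^s(\Om_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the functional of Crippa and De Lellis~\cite{CDL}. Let $\mathcal M$ be the
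Hardy--Littlewood maximal operator. Outside a null set,
$|u(x)-u(y)|\lesssim|x-y|\,(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y))$.
Differentiating in time and integrating over the labels gives, for
$\varepsilon>0$,
\[
\int_\Om\sup_{t\le T}\log\Big(1+\frac{|X_n-X|}{\varepsilon}\Big)\dd a
\le\frac{\|w_n-u\|_{L^1(\Om_T)}}{\varepsilon}
+C\|\mathcal M|\nabla u|\|_{L^1(\Om_T)} .
\]
The choice $\varepsilon=\|w_n-u\|_{L^1}+1/n$ shows that $X_n\to X$ in measure.
Hence $g\circ X_n\to g^\sharp$ in $L^s$ for $g\in C(\overline{\Om_T})$. All
compositions are isometries, so (i) follows by density. For (ii), let
$\psi\in L^{s'}(\Om_T)$. By (i),
\[
\int(g_n\circ X_n)\psi^\sharp=\int(g_n\circ X_n)(\psi\circ X_n)+o(1)
=\int g_n\psi+o(1)\longrightarrow\int g^\sharp\psi^\sharp .
\]
Every element of $L^{s'}(\Om_T)$ has the form $\psi^\sharp$.
\end{proof}

\begin{lemma}\label{l:equiv}
Let $0\le\sigma\in L^1_\loc([0,\infty);L^1(\Om))$, let
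$0\le\theta^0\in L^1(\Om)$, and let $\theta\ge0$ be measurable and finite.
Then~\eqref{eq:renorm} holds for all admissible $\xi$ and $\psi$ if and only if
$\theta^\sharp=\theta^0+\int_0^t\sigma^\sharp\dd s$ almost everywhere. In this
case $\theta$ has a representative in $C([0,\infty);L^1(\Om))$ that
satisfies~\eqref{eq:lagr} for every $t$.
\end{lemma}

\begin{proof}
If the formula holds, we obtain~\eqref{eq:renorm} by differentiating
$\xi(\theta^\sharp)\psi^\sharp$ in time and integrating in $(t,a)$.

Conversely, assume~\eqref{eq:renorm} and let $g:=\xi(\theta)\mathbf 1_\Om$. Then
$(g)_r\in W^{1,1}(0,T;C^1_b(\R^d))$, and
\[
\partial_t(g)_r+u\cdot\nabla(g)_r=(\xi'(\theta)\sigma)_r+\mathcal R_r[g],
\]
where the commutator $\mathcal R_r[g]$ tends to zero in $L^1$ by
Lemma~\ref{l:DL}. We integrate along $X$ and let $r\to0$. This gives
$\xi(\theta^\sharp)=\xi(\theta^0)+\int_0^t\xi'(\theta^\sharp)\sigma^\sharp\dd s$.
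Now take $\xi(0)=0$ and let $0\le\xi'\uparrow1$.

Finally, define $\theta(t)$ for every $t$ by~\eqref{eq:lagr}. Then
\[
\|\theta(t)-\theta(s)\|_{L^1}\le\|\theta^\sharp(t)-\theta^\sharp(s)\|_{L^1}
+\|\theta(s,X(s,\cdot))-\theta(s,X(t,\cdot))\|_{L^1}.
\]
Both terms tend to zero as $t\to s$. For the second one, approximate $\theta(s)$
by continuous functions.
\end{proof}

\subsection{Local averages}

Because the pressure is nonlocal, we need averages with a tail. Let
\[
P_r(x):=c_d\,r\,(r^2+|x|^2)^{-\frac{d+1}2}
\]
be the Poisson kernel. It satisfies $\int P_r=1$ and
$|\nabla P_r(x)|\lesssim P_r(x)/(r+|x|)$. For $w\in H^1(\R^d)^d$ we set
\[
N_r[w](x):=\bigg(\int_{\R^d}P_r(x-y)\,
\frac{|w(x)-w(y)|^p}{(r+|x-y|)^p}\dd y\bigg)^{1/p}.
\]
Note that $[w-w(x)]_{p,r}(x)\lesssim rN_r[w](x)$.

\begin{lemma}\label{l:averages}
The following estimates hold uniformly in $r>0$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
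\item $\|N_r[w]\|_{L^2(\R^d)}\lesssim\|\nabla w\|_{L^2(\R^d)}$.
\item If $S\in L^q(\R^d)^{d\times d}$ and $\pi_1:=\Delta^{-1}\divv\divv S$, then
for all $x\in\R^d$
\[
[S]_{p',r}(x)+\inf_{c\in\R}\,[\pi_1-c]_{p',r}(x)
\lesssim\big(P_r*|S|^{p'}\big)^{1/p'}(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r_j:=2^jr$. A decomposition into dyadic annuli gives
\[
N_r[w](x)\lesssim\sum_{j\ge0}2^{-j/p}\,r_j^{-1}[w-w(x)]_{p,r_j}(x).
\]
By the Sobolev--Poincar\'e inequality,
\[
r_j^{-1}[w-w(x)]_{p,r_j}(x)\lesssim[\nabla w]_{2,r_j}(x)
+r_j^{-1}\fint_{B_{r_j}}|w(x+z)-w(x)|\dd z .
\]
Each term on the right has $L^2$ norm at most $\|\nabla w\|_{L^2}$.

(ii) We have $P_r\gtrsim r^{-d}$ on $B_{2r}$, so the right-hand side controls
$[S]_{p',2r}(x)$. By the Calder\'on--Zygmund theorem in $L^{p'}$, it also controls
the contribution of $S\mathbf 1_{B_{2r}(x)}$ to $\pi_1$. The oscillation on
$B_r(x)$ of the remaining contribution is at most
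\[
Cr\int_{|y-x|>2r}\frac{|S(y)|}{|x-y|^{d+1}}\dd y\lesssim(P_r*|S|)(x).
\]
Jensen's inequality concludes the proof.
\end{proof}

\section{Approximation scheme}\label{sec:approx}

From now on we assume Hypotheses~\ref{hyp}.

\subsection{Approximate solutions}

We smooth the advecting velocity and introduce a time delay, as
in~\cite[Appendix]{CKN}. Equip $V$ with the scalar product
$\int\nabla u:\nabla w$, and choose an orthonormal basis
$(e_j)\subset\mathcal V$. Let $\Pi_n$ be the orthogonal projection onto the span
of $e_1,\dots,e_n$, so that
\begin{equation}\label{eq:proj}
\Pi_nw=-\sum_{j=1}^n(w,\Delta e_j)_{L^2}\,e_j .
\end{equation}
For integers $n\ge\nu_*$ we seek a velocity $u_n(t,x)$ and a Lagrangian
temperature $\vt_n(t,a)$. We set
\[
w_n(t):=\Pi_nu_n(t-\tfrac1n)\quad\text{for }t>\tfrac1n,\qquad
w_n(t):=0\quad\text{for }t\le\tfrac1n ,
\]
and let $X_n$ be the flow of $w_n$. With the convention $\vt_n(t)=\theta^0$ for
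$t\le0$, we define
\begin{gather*}
\theta_n\circ X_n:=\vt_n,\qquad
(\nu_n\circ X_n)(t,a):=\min\big\{n,\nu\big(\vt_n(t-\tfrac1n,a)\big)\big\},\\
S_n:=\nu_nDu_n,\qquad\sigma_n:=\nu_n|Du_n|^2 .
\end{gather*}
The approximate problem is
\begin{align}
\partial_tu_n+w_n\cdot\nabla u_n&=\divv S_n+f\quad\text{in }V^*,
\qquad u_n(0)=u^0,\label{eq:approx.u}\\
\vt_n(t,a)&=\theta^0(a)+\int_0^t(\sigma_n\circ X_n)(s,a)\dd s .
\label{eq:approx.theta}
\end{align}

\begin{lemma}\label{l:approx}
Problem~\eqref{eq:approx.u}--\eqref{eq:approx.theta} has a global solution with
$u_n\in C([0,T];H)\cap L^2(0,T;V)$ for all $T$. For all $t\ge0$,
\begin{equation}\label{eq:approx.energy}
\tfrac12\|u_n(t)\|_{L^2}^2+\int_0^t\!\!\int_\Om\sigma_n\dd x\dd s
=\tfrac12\|u^0\|_{L^2}^2+\int_0^t\!\!\int_\Om f\cdot u_n\dd x\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(u_n,\vt_n)$ is known up to time $k/n$. Then $w_n$ is known up to
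time $(k+1)/n$. By~\eqref{eq:proj} it is divergence-free, supported in a fixed
compact subset of $\Om$, and bounded together with all its space derivatives.
Thus $X_n(t,\cdot)$ is a measure-preserving diffeomorphism of $\Om$, and
$\nu_n\in[\nu_*,n]$ is also known up to time $(k+1)/n$.

On this time step~\eqref{eq:approx.u} is linear. Its bilinear form is bounded, and
it is coercive because $\|\nabla w\|_{L^2}^2=2\|Dw\|_{L^2}^2$ on $V$. It therefore
has a unique solution in $L^2(V)\cap H^1(V^*)$, and testing with $u_n$
gives~\eqref{eq:approx.energy}. Formula~\eqref{eq:approx.theta} then extends
$\vt_n$.
\end{proof}

\subsection{Uniform estimates}

Fix $T>0$. By~\eqref{eq:approx.theta} and~\eqref{eq:approx.energy},
\begin{equation}\label{eq:bounds}
\|u_n\|_{L^\infty(L^2)}+\|u_n\|_{L^2(H^1)}+\|w_n\|_{L^2(H^1)}
+\|\sigma_n\|_{L^1(\Om_T)}+\|\vt_n(T)\|_{L^1(\Om)}\lesssim1 .
\end{equation}
Since $\vt_n$ is non-decreasing in time, the functions
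\[
\Theta_n:=(1+\theta_n)^\gamma\,\mathbf 1_\Om
\]
are bounded in $L^\infty(0,T;L^q)$, and by~\ref{it:nu}
\begin{equation}\label{eq:stress.n}
\nu_n\le\nu^*(1+\theta_n)^\alpha,\qquad
|S_n|^2=\nu_n\sigma_n\le\nu^*\Theta_n^{2\kappa}\sigma_n .
\end{equation}
As $\frac1q=\frac\alpha2+\frac12$, H\"older's inequality shows that $S_n$ is
bounded in $L^2(0,T;L^q)$.

\begin{lemma}\label{l:subseq}
There is a subsequence such that, for all $T>0$, $t\ge0$ and $M\in\mathbb N$,
\begin{align*}
&u_n\rightharpoonup u\ \text{ in }L^2(0,T;V),
&&u_n(t)\rightharpoonup u(t)\ \text{ in }H,\\
&u_n\to u,\ w_n\to u\ \text{ in }L^2(0,T;L^{q'}),
&&S_n\rightharpoonup S\ \text{ in }L^2(0,T;L^q),\\
&\Theta_n\rightharpoonup\Theta\ \text{ in }L^q(\Om_T),
&&\min\{\theta_n,M\}\overset{*}{\rightharpoonup}b^M\ \text{ in }L^\infty(\Om_T).
\end{align*}
Moreover, $u\in C_{\mathrm w}([0,T];H)$, and
\begin{equation}\label{eq:G}
|S|=\Theta^\kappa G\qquad\text{with }G\in L^2(\Om_T).
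\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $\mathcal V$ in $W^{1,q'}(\Om)^d$. The products
$u_n\otimes w_n$ are bounded in $L^2(0,T;L^{3/2})$, and $q<\frac32$. Hence
$\partial_tu_n$ is bounded in $L^2(0,T;Y^*)$. By the Aubin--Lions and
Arzel\`a--Ascoli theorems, a subsequence converges in $L^2(\Om_T)$ and in
$C_{\mathrm w}([0,T];H)$.

The embedding $V\hookrightarrow H$ is compact, so
$\|\Id-\Pi_n\|_{V\to H}\to0$. Together with the continuity of translations in
time, this gives $w_n\to u$ in $L^2(\Om_T)$. Interpolation with the bound in
$L^2(0,T;L^p)$ gives convergence in $L^2(0,T;L^{q'})$. The other limits exist by
weak compactness and a diagonal argument.

Finally, $\Theta\ge1$ in $\Om_T$, and $(S,\Theta)\mapsto|S|^2/\Theta^{2\kappa}$ is
convex for $\Theta>0$ because $2\kappa\le1$. Thus~\eqref{eq:G} follows
from~\eqref{eq:stress.n} by weak lower semicontinuity.
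\end{proof}

We keep this subsequence. From here until the end of
Section~\ref{sec:construction}, $X$ is the flow of its limit $u$.

\section{An upper bound for the heating of a particle}\label{sec:heating}

This section is devoted to the following result. We fix $T>0$ throughout.

\begin{proposition}\label{p:heating}
For a.e.\ $a\in\Om$, the function $(S:Du)^\sharp(\cdot,a)$ belongs to $L^1(0,T)$.
For every $M\in\mathbb N$,
\begin{equation}\label{eq:heating}
(b^M)^\sharp(t,a)\le\theta^0(a)+\int_0^t(S:Du)^\sharp(s,a)\dd s
\qquad\text{for a.e.\ }(t,a)\in\Om_T .
\end{equation}
\end{proposition}

At this stage we do not know that $S:Du\in L^1(\Om_T)$, unless $\nu$ is bounded.

\subsection{Temperature averages along paths}

\begin{lemma}\label{l:maximal}
Let $\Phi_r:=P_r*\Theta$ and $\Phi_r^*(a):=\esssup_{t<T}\Phi_r^\sharp(t,a)$. Then
\begin{equation}\label{eq:maximal}
\sup_{r>0}\int_\Om(\Phi_r^*)^{1-\kappa}\dd a<\infty .
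\end{equation}
Moreover, $(S:Du)^\sharp(\cdot,a)\in L^1(0,T)$ for a.e.\ $a\in\Om$.
\end{lemma}

\begin{proof}
Fix $r$ and put $\Phi^n:=P_r*\Theta_n$. Since $X_n$ preserves measure,
\[
(\Phi^n\circ X_n)(t,a)=\int_\Om P_r\big(X_n(t,a)-X_n(t,a')\big)
\big(1+\vt_n(t,a')\big)^\gamma\dd a' .
\]
We differentiate in time and use~\eqref{eq:approx.theta}. With $x=X_n(t,a)$,
\[
\frac{\mathrm d}{\mathrm dt}(\Phi^n\circ X_n)\le(P_r*\sigma_n)(x)
+C\int P_r(x-y)\,\Theta_n(y)\,\frac{|w_n(x)-w_n(y)|}{r+|x-y|}\dd y .
\]
Write $\Theta_n=\Theta_n^\kappa\,\Theta_n^{1-\kappa}$, and apply H\"older's
inequality for the measure $P_r(x-y)\dd y$ with exponents $1/\kappa$, $2$ and $p$.
By~\eqref{eq:exponents}, the last integral is at most
\[
(\Phi^n)^\kappa\,(P_r*\Theta_n^q)^{1/2}\,N_r[w_n]
\]
evaluated at $x$. Consequently,
\[
\frac{\mathrm d}{\mathrm dt}(1+\Phi^n\circ X_n)^{1-\kappa}
\lesssim\big(P_r*\sigma_n+P_r*\Theta_n^q+N_r[w_n]^2\big)\circ X_n .
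\]
By~\eqref{eq:bounds} and Lemma~\ref{l:averages}(i), the right-hand side is bounded
in $L^1(\Om_T)$ uniformly in $n$ and $r$. Also
$\|\Phi^n(0)\|_{L^1}\le\|1+\theta^0\|_{L^1(\Om)}$. Hence
\begin{equation}\label{eq:maximal.n}
\int_\Om\sup_{t\le T}\,(\Phi^n\circ X_n)^{1-\kappa}\dd a\lesssim1 .
\end{equation}

We have
$|\partial_t\Phi^n|\le P_r*\sigma_n+|\nabla P_r|*(|w_n|\Theta_n)$. Thus, for fixed
$r$, the sequence $\Phi^n$ is bounded in $W^{1,1}(\Om_T)$, and so
$\Phi^n\to\Phi_r$ in $L^1(\Om_T)$. By Lemma~\ref{l:stab}, a subsequence of
$\Phi^n\circ X_n$ converges to $\Phi_r^\sharp$ almost everywhere. Fatou's lemma
turns~\eqref{eq:maximal.n} into~\eqref{eq:maximal}.

Along a sequence $r\to0$ we have $\Phi_r^\sharp\to\Theta^\sharp$ almost
everywhere. A second use of Fatou's lemma shows that
$\Theta^\sharp(\cdot,a)\in L^\infty(0,T)$ for a.e.\ $a$. The last assertion now
follows from~\eqref{eq:G}, since $G|Du|\in L^1(\Om_T)$.
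\end{proof}

\subsection{The local pressure}

Fix a compact set $K\subset\Om$ and open sets $K\subset U'\Subset U\Subset\Om$,
where $U$ is a smooth domain. Let $\mathcal P$ be the Stokes pressure operator of
$U$ from Lemma~\ref{l:stokes}. Following~\cite{Wolf07,Wolf17}, we define in $U$
\[
h_n:=-\mathcal Pu_n,\qquad v_n:=u_n+\nabla h_n,\qquad
\pi_n:=\mathcal P\big(\divv(S_n-u_n\otimes w_n)+f\big).
\]
We define $h$, $v$ and $\pi$ in the same way, with $(u,u,S)$ in place of
$(u_n,w_n,S_n)$.

\begin{lemma}\label{l:pressure}
We have $\divv v_n=0$, the initial value $v_n(0)$ is independent of $n$, and
\begin{equation}\label{eq:vn}
\partial_tv_n+w_n\cdot\nabla u_n=\divv(S_n-\pi_n\Id)+f
\qquad\text{in }L^2(0,T;H^{-1}(U)).
\end{equation}
Furthermore:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $h_n$ is bounded in $L^\infty(0,T;C^2(\overline{U'}))$ and converges to $h$
in $L^2(0,T;C^2(\overline{U'}))$;
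\item $\pi_n\rightharpoonup\pi$ in $L^2(0,T;L^q(U))$;
\item $\pi=\pi_1+\pi_2$, where $\pi_1:=\Delta^{-1}\divv\divv S$ is defined on
$\R^d$, and $\nabla\pi_2\in L^{5/4}((0,T)\times U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_n:=\divv(S_n-u_n\otimes w_n)+f$, which belongs to $L^2(0,T;H^{-1}(U))$.
By~\eqref{eq:approx.u}, the functional $u_n(t)-u^0-\int_0^tF_n\dd s$ vanishes on
divergence-free test fields in $U$. It is therefore annihilated by
$\Id-\nabla\mathcal P$. This is the integrated form of~\eqref{eq:vn}.

Since $\divv u_n=0$, the function $h_n(t)$ is harmonic. Hence $\divv v_n=0$, and
(i) follows from interior estimates and the boundedness of $\mathcal P$.
Assertion (ii) follows from the weak continuity of $\mathcal P$.

For (iii), note that $\pi_2:=\pi-\pi_1\in L^2(0,T;L^q(U))$ solves
$\Delta\pi_2=\divv(f-u\cdot\nabla u)$ in $U$. Since $u\in L^{10/3}(\Om_T)$, we
have $f-u\cdot\nabla u\in L^{5/4}(\Om_T)$. The claim follows from the interior
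estimate
\[
\|\nabla\pi_2\|_{L^{5/4}(U')}\lesssim\|f-u\cdot\nabla u\|_{L^{5/4}(U)}
+\|\pi_2\|_{L^1(U)}.\qedhere
\]
\end{proof}

\subsection{Energy balance in a moving ball}

Fix $M$ and abbreviate $b_n:=\min\{\theta_n,M\}$ and $b:=b^M$. Let
$0<r<\frac12\dist(K,\partial U')$. For $x$ near $K$, the velocity fluctuation and
its kinetic energy are
\[
\delta(y):=v(y)-(v)_r(x),\qquad
k_r(x):=\frac12\int\varphi^x|\delta|^2\dd y .
\]
We suppress the dependence on $t$, and that of $\delta$ on $x$ and $r$. We define
$\delta_n$ and $k_{n,r}$ from $v_n$ in the same way. With
$\Sigma:=S-\pi_1\Id$, we set
\begin{align*}
I_r(x)&:=\int\Big(\tfrac12|\delta|^2\big(u(y)-u(x)\big)\cdot\nabla\varphi^x
+\pi_2\,\delta\cdot\nabla\varphi^x
+\varphi^x\delta\cdot(f+\nabla^2h\,u)\Big)\dd y,\\
W_r(x)&:=-\int\Big(\Sigma:(\delta\otimes\nabla\varphi^x)
+\varphi^xS:\nabla^2h\Big)\dd y .
\end{align*}
Finally, let
\[
\Om_K:=\{a\in\Om:\ X([0,T],a)\subset K\},\qquad
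m_r^0:=\big(\min\{\theta^0,M\}\big)_r+k_{n,r}(0).
\]
The function $m_r^0$ does not depend on $n$, and it converges to
$\min\{\theta^0,M\}$ in $L^1(K)$ as $r\to0$.

\begin{lemma}\label{l:balance}
For a.e.\ $(t,a)\in(0,T)\times\Om_K$,
\begin{equation}\label{eq:balance}
\big((b)_r+k_r\big)^\sharp(t,a)\le m_r^0(a)
+\int_0^t\big(\mathcal R_r[b]+I_r+W_r\big)^\sharp(s,a)\dd s ,
\end{equation}
where $\mathcal R_r$ is the commutator from Lemma~\ref{l:DL}.
\end{lemma}

\begin{proof}
\emph{Step 1: the balance for fixed $n$.}
We have $v_n\in L^2(0,T;H^1(U'))\cap H^1(0,T;H^{-1}(U'))$. Hence
$k_{n,r}=\frac12(|v_n|^2)_r-\frac12|(v_n)_r|^2$ is of class $W^{1,1}$ in time with
values in $C^1$ near $K$. Using $\int\varphi^x\delta_n\dd y=0$, we find
\[
\partial_tk_{n,r}(x)=\langle\partial_tv_n,\varphi^x\delta_n\rangle,\qquad
\nabla k_{n,r}(x)=-\frac12\int|\delta_n|^2\nabla\varphi^x\dd y .
\]
We insert~\eqref{eq:vn} and use the identities
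\[
w_n\cdot\nabla u_n=w_n\cdot\nabla\delta_n-\nabla^2h_n\,w_n,\qquad
(S_n-\pi_n\Id):\nabla\delta_n=\sigma_n+S_n:\nabla^2h_n .
\]
After an integration by parts in the convective term, this gives
\begin{equation}\label{eq:k}
\partial_tk_{n,r}+(\sigma_n)_r
=\frac12\int|\delta_n|^2\,w_n\cdot\nabla\varphi^x\dd y+E_n ,
\end{equation}
where
\[
E_n(x):=\int\Big(-(S_n-\pi_n\Id):(\delta_n\otimes\nabla\varphi^x)
+\varphi^x\delta_n\cdot(f+\nabla^2h_n\,w_n)
-\varphi^xS_n:\nabla^2h_n\Big)\dd y .
\]
On the other hand,
$(b_n)_r(t,x)=\int_\Om\varphi^x(X_n(t,a'))\min\{\vt_n(t,a'),M\}\dd a'$ has the
same regularity. By~\eqref{eq:approx.theta},
\begin{equation}\label{eq:b}
\partial_t(b_n)_r\le(\sigma_n)_r+\int b_n\,w_n\cdot\nabla\varphi^x\dd y .
\end{equation}
The dissipation cancels in the sum of~\eqref{eq:k} and~\eqref{eq:b}. For every
path $x(\cdot)\in H^1(0,T)$ with values in $K$, the chain rule therefore yields
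\begin{equation}\label{eq:balance.n}
\frac{\mathrm d}{\mathrm dt}\Big[\big((b_n)_r+k_{n,r}\big)(t,x(t))\Big]
\le\int\big(b_n+\tfrac12|\delta_n|^2\big)(w_n-\dot x(t))\cdot
\nabla\varphi^{x(t)}\dd y+E_n(t,x(t)) .
\end{equation}

\emph{Step 2: the limit $n\to\infty$.}
Keep $r$ and the path fixed, and regard $\delta_n$ as a function of
$(t,y)\in(0,T)\times U'$. By Lemmas~\ref{l:subseq} and~\ref{l:pressure}(i),
$\delta_n$ converges to $\delta$ in $L^2(L^{q'})$ and is bounded in
$L^\infty(L^2)$. Since $q'\ge4$, it also converges in $L^4(L^{8/3})$. Thus
\begin{align*}
&|\delta_n|^2\to|\delta|^2\ \text{ in }L^2(L^{4/3}),
&&w_n-\dot x\to u-\dot x\ \text{ in }L^2(L^4),\\
&S_n-\pi_n\Id\rightharpoonup S-\pi\Id\ \text{ in }L^2(L^q),
&&\nabla^2h_n\to\nabla^2h\ \text{ in }L^4(L^\infty).
\end{align*}
Each term on the right of~\eqref{eq:balance.n} contains at most one factor that
converges only weakly. Its integral over $(0,t)$ therefore converges for every
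$t$, and it is bounded uniformly in $n$ and $t$. Moreover,
$((b_n)_r+k_{n,r})(t,x(t))$ converges weakly in $L^1(0,T)$ to
$((b)_r+k_r)(t,x(t))$.

The integrated form of~\eqref{eq:balance.n} hence passes to the limit for a.e.\
$t$. We apply it to $x(t)=X(t,a)$, for which $\dot x(t)=u(t,x(t))$, and split
$\pi=\pi_1+\pi_2$. The result is~\eqref{eq:balance}.
\end{proof}

\subsection{The limit $r\to0$}

We now let $r$ run through a sequence tending to zero. By the
Sobolev--Poincar\'e inequality,
\begin{equation}\label{eq:SP}
[\delta]_{p,r}\lesssim r[\nabla v]_{2,r} .
\end{equation}
In particular, $k_r\to0$ in $L^1((0,T)\times K)$. Since $\divv v=0$, we also have
\begin{equation}\label{eq:const}
\int\delta\cdot\nabla\varphi^x\dd y=0 .
\end{equation}
We may therefore subtract constants from $\pi_1$ and $\pi_2$ in the definitions of
$W_r$ and $I_r$.

\begin{lemma}[Control of the fluxes]\label{l:flux}
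There are sequences $(\Lambda_r)$ and $(\Gamma_r)$, bounded and equi-integrable in
$L^1((0,T)\times K)$, such that
\begin{equation}\label{eq:flux}
|I_r|\le k_r^{1/2}\Lambda_r,\qquad|W_r|\le\Phi_r^\kappa\,\Gamma_r .
\end{equation}
Moreover, $I_r\to0$ and $W_r\to S:Du$ in measure on $(0,T)\times K$.
\end{lemma}

\begin{proof}
Since $\varphi=\zeta^2$, we have
$|\nabla\varphi^x|\lesssim r^{-1-d/2}(\varphi^x)^{1/2}$. By the Cauchy--Schwarz
inequality, every $g$ satisfies
\[
\int|\nabla\varphi^x|\,|\delta|\,|g|\dd y\lesssim r^{-1}k_r^{1/2}[g]_{2,r}.
\]
We apply this to the first two terms of $I_r$. For the pressure we
use~\eqref{eq:const} and the inequality
$\inf_c[\pi_2-c]_{2,r}\lesssim r[\nabla\pi_2]_{5/4,r}$, which holds for $d\le3$.
This gives
\[
|I_r|\lesssim k_r^{1/2}\Big(r^{-1}[\delta]_{4,r}[u-u(x)]_{4,r}
+[\nabla\pi_2]_{5/4,r}+[f+\nabla^2h\,u]_{2,r}\Big).
\]
By~\eqref{eq:SP}, the first term in the bracket is at most
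$Cr[\nabla v]_{2,r}N_r[u]$. It tends to zero in $L^1$ by
Lemma~\ref{l:averages}(i). The other two terms are bounded in $L^{5/4}$ by
Lemma~\ref{l:pressure}. This proves the first bound in~\eqref{eq:flux}. Since
$k_r\to0$ in measure, it also shows that $I_r\to0$ in measure.

Next, \eqref{eq:SP}, \eqref{eq:const} and Lemma~\ref{l:averages}(ii) give
\[
|W_r|\lesssim\big(P_r*|S|^{p'}\big)^{1/p'}\big(1+[\nabla v]_{2,r}\big).
\]
We have $\frac1{p'}=\kappa+\frac12$. Thus~\eqref{eq:G} and H\"older's inequality
yield
\[
\big(P_r*|S|^{p'}\big)^{1/p'}\le\Phi_r^\kappa\,(P_r*G^2)^{1/2}.
\]
We may therefore take $\Gamma_r:=C\big(P_r*G^2+1+[\nabla v]_{2,r}^2\big)$. This
sequence converges in $L^1((0,T)\times K)$, so it is equi-integrable.

Finally, $\int\delta\otimes\nabla\varphi^x\dd y=-(\nabla v)_r(x)$. Hence
\[
\big|W_r(x)-\Sigma(x):(\nabla v)_r(x)+(S:\nabla^2h)_r(x)\big|
\lesssim[\Sigma-\Sigma(x)]_{p',r}(x)\,[\nabla v]_{2,r}(x).
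\]
For a.e.\ $t$ we have $\Sigma(t)\in L^q$, and $p'<q$. Lebesgue's differentiation
theorem shows that $W_r\to\Sigma:\nabla v-S:\nabla^2h$ almost everywhere. This
limit equals $S:Du$, because $\divv v=0$ and $S$ is symmetric.
\end{proof}

We have no uniform $L^1$ bound for $I_r$. However, its unbounded factor
in~\eqref{eq:flux} is only the square root of a quantity on the left
of~\eqref{eq:balance}. It can thus be absorbed along each path.

\begin{proof}[Proof of Proposition~\ref{p:heating}]
The first assertion is contained in Lemma~\ref{l:maximal}. The flow preserves
measure and maps $\Om_K$ into $K$. Thus $L^1$ bounds, equi-integrability and
convergence in measure on $(0,T)\times K$ are inherited by the compositions with
$X$ on $(0,T)\times\Om_K$.

For $a\in\Om_K$ let $k_r^*(a):=\esssup_{t<T}k_r^\sharp(t,a)$. This is finite
because $v\in L^\infty(0,T;L^2(U'))$. Since $b\ge0$, estimates~\eqref{eq:balance}
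and~\eqref{eq:flux} and Young's inequality give
\[
k_r^*\le2m_r^0+2\int_0^T|\mathcal R_r[b]|^\sharp\dd t
+2(\Phi_r^*)^\kappa\int_0^T\Gamma_r^\sharp\dd t
+\Big(\int_0^T\Lambda_r^\sharp\dd t\Big)^2 .
\]
By Lemmas~\ref{l:maximal}, \ref{l:flux} and~\ref{l:DL}, the right-hand side is
bounded in measure on $\Om_K$. Hence the sets
\[
\Om_{r,L}:=\Big\{a\in\Om_K:\ k_r^*(a)+\Phi_r^*(a)
+\int_0^T|S:Du|^\sharp(t,a)\dd t\le L\Big\}
\]
satisfy
\begin{equation}\label{eq:exceptional}
\sup_r|\Om_K\setminus\Om_{r,L}|\to0\qquad\text{as }L\to\infty .
\end{equation}

Put $g_r:=|\mathcal R_r[b]+I_r+W_r-S:Du|^\sharp$. Then $g_r\to0$ in measure on
$(0,T)\times\Om_K$, and
\[
\mathbf 1_{\Om_{r,L}}\,g_r\le
\big(|\mathcal R_r[b]|+L^{1/2}\Lambda_r+L^\kappa\Gamma_r\big)^\sharp
+\mathbf 1_{\{\int_0^T|S:Du|^\sharp\dd t\le L\}}\,|S:Du|^\sharp .
\]
For fixed $L$ the right-hand side is equi-integrable. By Vitali's theorem,
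$\mathbf 1_{\Om_{r,L}}g_r\to0$ in $L^1$. In view of~\eqref{eq:exceptional},
$\int_0^Tg_r\dd t\to0$ in measure on $\Om_K$.

We now drop $k_r\ge0$ in~\eqref{eq:balance} and let $r\to0$. This
proves~\eqref{eq:heating} on $(0,T)\times\Om_K$. By Lemma~\ref{l:flow}, the sets
$\Om_K$ cover almost all of $\Om$ as $K$ runs through a compact exhaustion.
\end{proof}

\section{Construction of renormalised solutions}\label{sec:construction}

\subsection{Strong convergence along paths}

Set
\[
A_n:=Du_n\circ X_n,\qquad A:=(Du)^\sharp,\qquad\mu_n:=\nu_n\circ X_n ,
\]
so that $\partial_t\vt_n=\mu_n|A_n|^2$. By Lemmas~\ref{l:stab}
and~\ref{l:subseq}, we have on $\Om_T$
\begin{equation}\label{eq:weak.lagr}
A_n\rightharpoonup A\ \text{ in }L^2,\qquad
\mu_nA_n\rightharpoonup S^\sharp\ \text{ in }L^q,\qquad
\min\{\vt_n,M\}\overset{*}{\rightharpoonup}(b^M)^\sharp\ \text{ in }L^\infty .
\end{equation}
Our candidate for the limit temperature is the solution $\vt(\cdot,a)$ of
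\begin{equation}\label{eq:ODE}
\partial_t\vt=\nu(\vt)|A|^2,\qquad\vt(t,a)=\theta^0(a)\ \text{ for }t\le0 .
\end{equation}
It is given by $\int_{\theta^0}^{\vt}\nu(z)^{-1}\dd z=\int_0^t|A|^2\dd s$. Since
$\int_0^\infty\nu^{-1}=\infty$, it exists globally for a.e.\ $a$ and is jointly
measurable. We write $\mu:=\nu(\vt)$, and we measure the defect of convergence by
\[
Q_n(t,a):=\int_0^t\mu_n|A_n-A|^2\dd s .
\]

\begin{lemma}[Stability of the temperature]\label{l:ODE}
Let $T,L>0$, and let $F\subset\Om$ be a measurable set on which
$\theta^0+\int_0^T|A|^2\dd t\le L$. Put
\[
\eta_n(a):=\sup_{t\le T}\big|\vt(t,a)-\vt(t-\tfrac1n,a)\big| .
\]
Then $\eta_n\to0$ boundedly on $F$. There is a constant $C_0$, depending only on
$L$ and $\nu$, such that for all large $n$ we have on $(0,T)\times F$
\begin{align}
|\vt_n-\vt|+|\mu_n-\mu|&\le C_0\big(\eta_n+Q_n+Q_n^{1/2}\big),\label{eq:ODE1}\\
(\mu_n-\mu)^2/\mu_n&\le C_0(\eta_n+Q_n).\label{eq:ODE2}
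\end{align}
\end{lemma}

\begin{proof}
On $[0,T]\times F$, the function $\vt$ is continuous in time and bounded by a
constant $L'$ depending only on $L$ and $\nu$. This gives the claim on $\eta_n$.
By~\ref{it:nu},
\begin{equation}\label{eq:onesided}
|\nu(z')-\nu(z)|\le C(L')\,|z'-z|\qquad\text{for all }z\in[0,L'],\ z'\ge0 .
\end{equation}
Let $Z_n(t):=\eta_n+\sup_{s\le t}|\vt_n(s)-\vt(s)|$. For $n\ge\max_{[0,L']}\nu$,
the definition of $\nu_n$ and~\eqref{eq:onesided} give $|\mu_n-\mu|\lesssim Z_n$.
In particular, $\mu_n\lesssim1+Z_n$. We integrate the identity
\[
\partial_t(\vt_n-\vt)=\mu_n|A_n-A|^2+2\mu_n(A_n-A):A+(\mu_n-\mu)|A|^2
\]
and use the Cauchy--Schwarz inequality. This yields
\begin{align*}
Z_n(t)&\lesssim\eta_n+Q_n(t)
+Q_n(t)^{1/2}\Big(1+\int_0^tZ_n|A|^2\dd s\Big)^{1/2}+\int_0^tZ_n|A|^2\dd s\\
&\lesssim\eta_n+Q_n(t)+Q_n(t)^{1/2}+\int_0^tZ_n|A|^2\dd s .
\end{align*}
Since $Q_n$ is non-decreasing, Gronwall's lemma gives
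$Z_n\lesssim\eta_n+Q_n+Q_n^{1/2}$. This proves~\eqref{eq:ODE1}.

As $\mu_n\ge\nu_*$ and $\mu$ is bounded, we also have $|\mu_n-\mu|\lesssim\mu_n$.
Hence $(\mu_n-\mu)^2/\mu_n\lesssim\min\{Z_n,Z_n^2\}$. To obtain~\eqref{eq:ODE2},
use $Z_n$ where $Q_n\ge1$ and $Z_n^2$ where $Q_n<1$.
\end{proof}

\begin{proposition}\label{p:strong}
For every $T'>0$, we have $Q_n(T',\cdot)\to0$ in measure on $\Om$. Consequently
$A_n\to A$, $\vt_n\to\vt$ and $\mu_n\to\mu$ in measure on $\Om_{T'}$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by~\eqref{eq:ODE1} and
$\mu_n\ge\nu_*$. For the first, it suffices to show that every subsequence has a
further subsequence along which it holds.

Fix $T>T'$. By~\eqref{eq:bounds} and the biting lemma (Lemma~\ref{l:biting}), we
may pass to a subsequence with the following property. There are sets
$F\subset\Om$, with $|\Om\setminus F|$ arbitrarily small, on which $\vt_n(T)$ is
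equi-integrable and $\theta^0+\int_0^T|A|^2\dd t$ is bounded. Fix such a set. We
will show that $Q_n(T',\cdot)\to0$ in $L^1(F)$.

Let $C_0$ be the constant of Lemma~\ref{l:ODE}, and put $\lambda:=2C_0$. We use
the weights
\[
\omega(t,a):=\lambda(1+|A|^2)\exp\Big(-\lambda\int_0^t(1+|A|^2)\dd s\Big),
\qquad\rho(t,a):=\int_t^T\omega\dd s .
\]
They satisfy
\begin{equation}\label{eq:weights}
0\le\rho\le1,\qquad\lambda\rho|A|^2\le\omega,\qquad
\inf_{(0,T')\times F}\rho>0 .
\end{equation}
Below, $\iint$ denotes integration over $(0,T)\times F$. By Fubini's theorem,
$\iint\rho g=\iint\omega\int_0^tg\dd s$ for every integrable $g$.

\emph{Step 1: the mixed term.} We claim that $S^\sharp:A\in L^1((0,T)\times F)$
and
\begin{equation}\label{eq:mixed}
\iint\rho\,\mu_nA_n:A\to\iint\rho\,S^\sharp:A .
\end{equation}
Let $\varepsilon_N(a):=\int_0^T|A|^2\mathbf 1_{\{|A|>N\}}\dd t$, which tends to
zero boundedly on $F$ as $N\to\infty$. By~\eqref{eq:bounds}
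and~\eqref{eq:stress.n},
\[
\iint\mu_n|A_n||A|\mathbf 1_{\{|A|>N\}}
\le\|\sigma_n\|_{L^1}^{1/2}
\Big(\nu^*\!\int_F(1+\vt_n(T))^\alpha\varepsilon_N\dd a\Big)^{1/2}
\lesssim\|\varepsilon_N\|_{L^{1/(1-\alpha)}(F)}^{1/2},
\]
with a constant independent of $N$. By weak lower semicontinuity, the same bound
holds with $|S^\sharp|$ in place of $\mu_n|A_n|$. On $\{|A|\le N\}$ we pass to the
limit by~\eqref{eq:weak.lagr}. Letting $N\to\infty$ proves the claim.

\emph{Step 2: the quadratic term.} Since $\vt_n$ is non-decreasing in time and
$\int_0^T\omega\dd t\le1$,
\[
\iint\rho\,\mu_n|A_n|^2=\iint\omega(\vt_n-\theta^0)
\le\iint\omega\big(\min\{\vt_n,M\}-\theta^0\big)+\int_F(\vt_n(T)-M)_+\dd a .
\]
By equi-integrability, the last term tends to zero as $M\to\infty$, uniformly in
$n$. We apply~\eqref{eq:weak.lagr} and Proposition~\ref{p:heating} to the other
term and obtain
\begin{equation}\label{eq:quadratic}
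\limsup_{n\to\infty}\iint\rho\,\mu_n|A_n|^2
\le\iint\omega\int_0^tS^\sharp:A\dd s=\iint\rho\,S^\sharp:A .
\end{equation}

\emph{Step 3: absorption.} Put
$J_n:=\iint\rho\,\mu_n|A_n-A|^2=\iint\omega Q_n$, which is finite because
$\mu_n\le n$. We have
\[
J_n=\iint\rho\,\mu_nA_n:(A_n-A)-\iint\rho\,\mu A:(A_n-A)
-\iint\rho\,(\mu_n-\mu)A:(A_n-A).
\]
The first term has a non-positive upper limit by~\eqref{eq:mixed}
and~\eqref{eq:quadratic}. The second tends to zero by~\eqref{eq:weak.lagr}, since
$\mu$ is bounded on $(0,T)\times F$. By Young's inequality, \eqref{eq:ODE2}
and~\eqref{eq:weights}, the third is at most
\[
\frac12J_n+\frac{C_0}2\iint\rho|A|^2(Q_n+\eta_n)
\le\frac34J_n+\frac14\int_F\eta_n\dd a .
\]
Hence $J_n\to0$. The lower bound on $\rho$ in~\eqref{eq:weights} now gives
$Q_n(T',\cdot)\to0$ in $L^1(F)$.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
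Define $\theta$ by $\theta^\sharp:=\vt$, and let $\sigma:=\nu(\theta)|Du|^2$. By
Proposition~\ref{p:strong}, $\mu_nA_n\to\mu A$ in measure. Comparison
with~\eqref{eq:weak.lagr} gives $S^\sharp=\mu A$, that is,
\[
S=\nu(\theta)Du .
\]
Lemma~\ref{l:subseq} now allows us to pass to the limit in~\eqref{eq:approx.u},
which gives~\eqref{eq:weak.u}. By Fatou's lemma,
\[
\int_0^t\!\!\int_\Om\sigma\dd x\dd s=\int_0^t\!\!\int_\Om\mu|A|^2\dd a\dd s
\le\liminf_{n\to\infty}\int_0^t\!\!\int_\Om\sigma_n\dd x\dd s .
\]
Thus $\sigma\in L^1(\Om_T)$ for all $T$. Since $u_n(t)\rightharpoonup u(t)$ in
$H$, the identity~\eqref{eq:approx.energy} yields~\eqref{eq:energy} for every $t$.

Equation~\eqref{eq:ODE} is the same as~\eqref{eq:lagr}. By Lemma~\ref{l:equiv},
$\theta$ belongs to $C([0,\infty);L^1(\Om))$ and satisfies~\eqref{eq:renorm}.
Hence $(u,\theta)$ is a global renormalised solution.

Integrating~\eqref{eq:lagr} over $\Om$ and adding~\eqref{eq:energy} gives the
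bound for $\mathcal E$. If $\theta^0\ge\theta_*>0$, then $\theta\ge\theta_*$
by~\eqref{eq:lagr}, and $\log\theta\in L^\infty(0,T;L^2)$. For a test function
$\psi$, we differentiate $\psi^\sharp\log\vt$ in time and integrate in $(t,a)$.
This gives~\eqref{eq:entropy}.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:ws}

We combine the usual relative kinetic energy with a distance between temperatures
that grows linearly at infinity.

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Let $(u,\theta)$ be a renormalised solution, and abbreviate
\[
z:=u-\tilde u,\qquad\chi:=\theta-\tilde\theta,\qquad
\nu=\nu(\theta),\qquad\tilde\nu=\nu(\tilde\theta).
\]
Let $\Psi(s):=\sqrt{1+s^2}-1$. This function is comparable to $\min\{|s|,s^2\}$,
and $|\Psi'(s)|\le\min\{1,|s|\}$. Since $\tilde\theta$ is bounded,
\eqref{eq:onesided} and $\nu\ge\nu_*$ give
$|\nu-\tilde\nu|\lesssim\min\{|\chi|,\nu\}$ and $\nu\lesssim1+|\chi|$. Therefore
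\begin{equation}\label{eq:Psi}
\frac{(\nu-\tilde\nu)^2}{\nu}+\nu\,\Psi'(\chi)^2
+|\nu-\tilde\nu|\,|\Psi'(\chi)|\lesssim\Psi(\chi).
\end{equation}

As in Section~\ref{sec:approx}, $\nu Du-u\otimes u\in L^2(0,T;L^q)$. Hence
$\partial_tu\in L^2(0,T;Y^*)$, where $Y$ is the closure of $\mathcal V$ in
$W^{1,q'}(\Om)^d$. In a bounded Lipschitz domain, $Y$ consists of all
divergence-free fields in $W_0^{1,q'}(\Om)^d$; see~\cite[Section~III.4]{Galdi}.
Thus $\tilde u$ is an admissible test function in the equation for $u$.
Conversely, the equation for $\tilde u$ may be tested with $u$ and with
$\tilde u$. These three identities and~\eqref{eq:energy} give
\[
\tfrac12\|z(t)\|_{L^2}^2
+\int_0^t\!\!\int_\Om\big(\nu Dz+(\nu-\tilde\nu)D\tilde u\big):Dz
\le-\int_0^t\!\!\int_\Om(z\cdot\nabla\tilde u)\cdot z .
\]
By Young's inequality and~\eqref{eq:Psi},
\begin{equation}\label{eq:ws1}
\|z(t)\|_{L^2}^2+\int_0^t\!\!\int_\Om\nu|Dz|^2
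\lesssim\int_0^t\!\!\int_\Om\big(|z|^2+\Psi(\chi)\big).
\end{equation}

Now let $X$ be the flow of $u$. Smooth approximation of $\tilde\theta$ shows that
$\partial_t(\tilde\theta^\sharp)=(\partial_t\tilde\theta+u\cdot\nabla\tilde\theta)^\sharp$.
Together with Lemma~\ref{l:equiv}, this gives $\chi^\sharp(0)=0$ and
\[
\partial_t(\chi^\sharp)=\big(\nu|Dz|^2+2\nu Dz:D\tilde u
+(\nu-\tilde\nu)|D\tilde u|^2-z\cdot\nabla\tilde\theta\big)^\sharp .
\]
We multiply by $\Psi'(\chi^\sharp)$, integrate, and use Young's inequality
and~\eqref{eq:Psi} again:
\begin{equation}\label{eq:ws2}
\int_\Om\Psi(\chi(t))\dd x\lesssim
\int_0^t\!\!\int_\Om\big(\nu|Dz|^2+|z|^2+\Psi(\chi)\big).
\end{equation}
By~\eqref{eq:ws1} and~\eqref{eq:ws2}, the function
$y(t):=\int_\Om(|z|^2+\Psi(\chi))\dd x$ satisfies $y(t)\lesssim\int_0^ty\dd s$.
Gronwall's lemma gives $y=0$.
\end{proof}

\appendix

\section{Some auxiliary results}

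\begin{lemma}[{DiPerna--Lions \cite[Lemma~II.1 and Section~III]{DL}}]\label{l:DL}
Let $u\in L^2_\loc([0,\infty);H^1(\R^d)^d)$ be divergence-free and vanish outside
a fixed bounded set.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item There is a measurable map $X:[0,\infty)\times\R^d\to\R^d$ such that, for
a.e.\ $a$,
\[
X(t,a)=a+\int_0^tu(s,X(s,a))\dd s\qquad\text{for all }t\ge0 .
\]
Each $X(t,\cdot)$ preserves Lebesgue measure and is invertible up to null sets,
with a jointly measurable inverse.
\item For $g\in L^\infty((0,T)\times\R^d)$, the commutator
\[
\mathcal R_r[g](x):=\big(u\cdot\nabla(g)_r-\divv(ug)_r\big)(x)
=\int g(y)\big(u(y)-u(x)\big)\cdot\nabla\varphi^x(y)\dd y
\]
tends to zero in $L^1((0,T)\times\R^d)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Stokes pressure \cite[Theorem~IV.6.1]{Galdi}, \cite{Wolf17}}]
\label{l:stokes}
Let $U\subset\R^d$ be a bounded smooth domain and $1<s<\infty$. For every
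$F\in W^{-1,s}(U)^d$ there are unique $w\in W_0^{1,s}(U)^d$ and
$\mathcal PF\in L^s(U)$ such that
\[
-\Delta w+\nabla\mathcal PF=F,\qquad\divv w=0,\qquad\int_U\mathcal PF\dd x=0 .
\]
The operator $\mathcal P:W^{-1,s}(U)^d\to L^s(U)$ is linear and bounded, and the
operators for different $s$ agree on their common domain. Moreover,
$\Delta\mathcal PF=\divv F$. If $F$ vanishes on all divergence-free fields in
$C_c^\infty(U)^d$, then $F=\nabla\mathcal PF$.
\end{lemma}

\begin{lemma}[Chacon's biting lemma \cite{BM}]\label{l:biting}
Let $(g_n)$ be bounded in $L^1(\Om)$. Then there are a subsequence and measurable
sets $F_j\subset\Om$ with $|\Om\setminus F_j|\to0$ such that the subsequence is
equi-integrable on each $F_j$.
\end{lemma}

\end{document}
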